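\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
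\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}

\begin{document}

\title[Semicrossed products]{The isomorphism problem for semicrossed products of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ and $\beta$ be completely isometric automorphisms of arbitrary unital operator algebras $\A$ and $\B$. We show that if $\A\times_\alpha\bZ^+$ and $\B\times_\beta\bZ^+$ are isomorphic as algebras, then the two systems split into two direct summands. On the first they are outer conjugate. On the second they arise from a single twisted action of $\bZ^2$, by taking its two variables in opposite orders. The completely isometric form of this condition is necessary and sufficient for completely isometric isomorphism. As consequences, we classify the semicrossed products of all uniform algebras by automorphisms up to algebraic isomorphism, and we prove that the disc algebra cancels with arbitrary unital Banach algebra coefficients.
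\end{abstract}

\maketitle

\section{Introduction}

How much of a dynamical system $(\A,\alpha)$ can be recovered from its semicrossed product $\A\times_\alpha\bZ^+$? We take up this question for an arbitrary unital operator algebra $\A$ and an arbitrary completely isometric automorphism $\alpha$. The semicrossed product, regarded merely as an algebra, turns out to remember the system up to outer conjugacy and one further symmetry, which exchanges two variables.

The problem goes back to Arveson \cite{Arv} and Arveson--Josephson \cite{ArvJ}. For commutative C*-algebras it was solved by Davidson and Katsoulis \cite{DKconj}, following work of Peters \cite{Pet} and Hadwin--Hoover \cite{HH}. For noncommutative unital C*-algebras, outer conjugacy is a complete invariant for isometric isomorphism. After partial results in \cite{MS,DKsimple}, this was proved for automorphisms by Davidson and Kakariadis \cite{DKak}, and for unital endomorphisms by Katsoulis and Ramsey \cite{KR}.

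Nonselfadjoint coefficients have been treated one algebra at a time. The disc algebra was studied in \cite{HPW,BP}. Function algebras on planar domains were classified in \cite{DKconj}, where conjugacy is forced except in one case, involving rotations of the disc. The closest precedent for the present work is \cite{DKball}. There Davidson and Katsoulis show that semicrossed products of the non-commutative disc algebra $\fA_n$ and of the $d$-shift algebra determine the automorphism up to conjugacy. Their main step is to recognize the ideal generated by the implementing operator $U$, by means of characters and nest representations.

In general that ideal is not an invariant. It can be moved by M\"obius transformations. Moreover $\A$ may itself be a semicrossed product, and then its variable can trade places with $U$. We call this a \emph{transposition}; the exceptional case of \cite{DKconj} is the simplest instance. Theorem~\ref{T:main} says that, along a central idempotent, any two systems with isomorphic semicrossed products split into an outer conjugate pair and a transposed pair. In the completely isometric category this gives a complete invariant (Theorem~\ref{T:isom}). For uniform algebras it gives a complete invariant for algebraic isomorphism (Corollary~\ref{C:unif}). For trivial dynamics it shows that $A(\bD,\A)\cong A(\bD,\B)$ implies $\A\cong\B$ (Corollary~\ref{C:cancel}). The analogue of this last statement for polynomial rings is false \cite{Hoch}.

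A general coefficient algebra may have no finite dimensional representations, and an algebraic isomorphism need not respect adjoints. So we work instead with the two gauge actions that an isomorphism places on one algebra. We average $U$ over the other gauge action, and prove that the spectrum of the average has a gap just inside the unit circle. This gap produces the central idempotent. A deformation of projective modules then identifies the coefficient algebras. The model for the dichotomy is Cartan's theorem on automorphisms of a product of bounded domains \cite{Car}. The argument is valid for Banach algebras, and we present it in that setting.

We do not treat endomorphisms. Also, our semicrossed product is the isometric one of Kakariadis and Katsoulis \cite{KK}. It coincides with the contractive one for C*-algebras and for $\fA_n$ \cite{DKdil}, but not for every operator algebra.

\section{Crossed products and coordinates}

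All algebras and homomorphisms are unital, but a direct summand is allowed to be zero. We write $r(\cdot)$ for the spectral radius, and $e^\perp=1-e$ for an idempotent $e$.

\begin{defn}
Let $\alpha$ be a completely isometric automorphism of an operator algebra $\A$. Then $\A\times_\alpha\bZ^+$ is the closed subalgebra of $\cenv(\A)\rtimes_\alpha\bZ$ generated by $\A$ and the canonical unitary $U$, where $aU=U\alpha(a)$.
\end{defn}

We use two facts from \cite[Section 2]{KK}. The C*-envelope of this algebra is $\cenv(\A)\rtimes_\alpha\bZ$. And one obtains the same operator algebra if $\cenv(\A)$ is replaced by any C*-cover of $\A$ to which $\alpha$ extends as a $*$-automorphism.

The following definition records the features that survive a bounded isomorphism.

\begin{defn}
A \emph{coordinate} on a Banach algebra $\S$ is a pair $(U,\gamma)$, where $U\in\S$ and $\gamma$ is a point-norm continuous action of $\bT$ by bounded automorphisms, with fixed point algebra $\A$, such that:
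\begin{enumerate}
\item[(C1)] $U\S=\S U$, and there is a $K$ so that $\|U^ns\|$ and $\|sU^n\|$ lie between $K^{-1}\|s\|$ and $K\|s\|$ for all $s\in\S$ and $n\ge0$;
\item[(C2)] $\gamma_\lambda(U)=\lambda U$, and $\sum_{n\ge0}U^n\A$ is dense in $\S$.
\end{enumerate}
The relation $sU=U\alpha(s)$ defines an automorphism $\alpha$ of $\S$. It has uniformly bounded powers and commutes with $\gamma$, so it restricts to $\A$. We write $\S=\A\langle U;\alpha\rangle$ and call $\S$ a \emph{semicrossed product} of the system $(\A,\alpha)$.
\end{defn}

\begin{eg}
The algebra $\A\times_\alpha\bZ^+$ with its gauge action has a coordinate. So does the $\ell^1$-semicrossed product of a Banach algebra by an isometric automorphism. So does the algebra $A(\bD,\A)$ of continuous $\A$-valued functions on $\ol\bD$ which are analytic on $\bD$; here $\alpha=\id$.
\end{eg}

From now on $K$ denotes a constant which may change from line to line. Each $s\in\S$ has a Ces\`aro summable Fourier series $\sum_{n\ge0}U^na_n$ with $a_n\in\A$ and $\|a_n\|\le K\|s\|$. The Poisson integral extends $\gamma$ to a bounded family of endomorphisms $\gamma_\lambda$, $\lambda\in\ol\bD$, and $\lambda\mapsto\gamma_\lambda(s)$ belongs to $A(\bD,\S)$. The homomorphism $E=\gamma_0$ maps $\S$ onto $\A$, and its kernel is $\fI=U\S$. Clearly $\bigcap_nU^n\S=\{0\}$.

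By (C1) we may form the ring of fractions $\S[U^{-1}]=\bigcup_kU^{-k}\S=\bigcup_k\S U^{-k}$. Give it the norm $\limsup_n\|U^nxU^n\|$. Multiplication is bounded, so after an equivalent renorming the completion is a Banach algebra $\L_U$. It contains $\S$ as a closed subalgebra, and $\sup_{n\in\bZ}\|U^n\|<\infty$. Both $\alpha$ and $\gamma$ extend to $\L_U$, and the fixed point algebra of $\gamma$ is still $\A$. For $\A\times_\alpha\bZ^+$, the algebra $\L_U$ is the closed algebra generated by $\A$, $U$ and $U^*$.

A continuous path of commuting idempotents is constant. So every central idempotent of $\S$ or $\L_U$ lies in $\A$, and we may cut a coordinate down by it. A coordinate on $\S$ is also a coordinate on the opposite algebra. Thus every statement below has a \emph{mirror image}, in which left and right are exchanged.

The next argument is due to Donsig, Hudson and Katsoulis \cite{DHK}.

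\begin{lem}\label{L:cont}
If $\S$ has a coordinate, then every algebra isomorphism $\psi$ from a Banach algebra onto $\S$ is bounded.
\end{lem}

\begin{proof}
Let $\fS$ be the separating space of $\psi$. Sinclair's stability lemma \cite[Lemma 1.6]{Sin} says that if $\psi T=R\psi$ for bounded operators $T$ and $R$, then the spaces $\ol{R^n\fS}$ are eventually constant. Apply this to left multiplication by $\psi^{-1}(U)$ and by $U$. For some $N$ we get $U^N\fS\subset\bigcap_nU^n\S=\{0\}$, and so $\fS=\{0\}$.
\end{proof}

\begin{defn}\label{D:equiv}
Two systems $(\A,\alpha)$ and $(\B,\beta)$ are \emph{outer conjugate} if there are a Banach algebra isomorphism $\theta:\A\to\B$ and an invertible $g\in\B$ with
\[ \theta(\alpha(a))=g^{-1}\beta(\theta(a))g \quad\text{for all } a\in\A. \]
They form a \emph{transposed pair} if there are a Banach algebra $\C$, automorphisms $\sigma,\tau$ of $\C$ and an invertible $w\in\C$ such that
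\begin{alignat*}{3}
\A&=\C\langle V;\sigma\rangle, &\qquad \alpha|_\C&=\tau, &\qquad \alpha(V)&=Vw,\\
\B&=\C\langle U;\tau\rangle, & \beta|_\C&=\sigma, & \beta(U)&=Uw^{-1}.
\end{alignat*}
We add the words \emph{completely isometrically} when the algebras are operator algebras, $\theta,\sigma,\tau$ are completely isometric, $g$ and $w$ are unitaries in $\B\cap\B^*$ and $\C\cap\C^*$, and the two semicrossed products are $\C\times_\sigma\bZ^+$ and $\C\times_\tau\bZ^+$.
\end{defn}

\begin{eg}
With $\C=\bC$, the rotations of $A(\bD)$ by $w\in\bT$ and by $\ol w$ form a transposed pair. Next take $\C=\mathrm C(X)$, $\sigma\ne\id$, $\tau=\id$ and $w=1$. Then $(\mathrm C(X)\times_\sigma\bZ^+,\id)$ and $(\mathrm C(X)\otimes A(\bD),\sigma\otimes\id)$ form a transposed pair. Here one coefficient algebra is commutative and the other is not.
\end{eg}

\section{The ideals $(U-c)\S$}

In this section $\S=\A\langle U;\alpha\rangle$ and $\L=\L_U$. We show that $\A$ remains a complement when the ideal $U\S$ is deformed. We will often use the following standard fact.
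\begin{itemize}
\item[$(\ast)$] If each operator in a norm continuous path is bounded below, and one of them is invertible, then they all are.
\end{itemize}
The first lemma is a Banach algebra form of the Toeplitz index construction familiar from K-theory; compare \cite{BHS}.

\begin{lem}\label{L:toep}
Let $p,q\in M_n(\S)$ be idempotents, and let $T_t\in qM_n(\S)p$, $0\le t\le1$, be a continuous path. Suppose that $p\in M_n(\L)T_t$ for every $t$. Then each map $T_t:p\S^n\to q\S^n$ has a bounded right $\A$-linear left inverse. The cokernels of these maps are all isomorphic as Banach right $\A$-modules.
\end{lem}

\begin{proof}
Fix $T=T_t$. By approximation there is an $R\in pM_n(U^{-k}\S)$ for which $Z=p-RT$ has norm less than $1$. Put $R_N=(p+Z+\dots+Z^{N-1})R$, so that $R_NT=p-Z^N$. Let $P:\S[U^{-1}]\to\S$ delete the negative Fourier coefficients. It is right $\A$-linear, and its norm on $U^{-m}\S$ is at most $K(m+1)$. For $x\in p\S^n$,
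\[ pP(R_NTx)=x-pP(Z^Nx). \]
The entries of $Z^Nx$ lie in $U^{-kN}\S$. So the last term has norm $O(N\|Z\|^N)\|x\|$. For large $N$ the right side is therefore an invertible $\A$-linear function of $x$. This yields a left inverse $Q$ of $T$.

If $t'$ is close to $t$, then $1+(T_{t'}-T_t)Q$ is an $\A$-linear automorphism of $q\S^n$, and its product with $T_t$ is $T_{t'}$. Hence the isomorphism class of the cokernel is locally constant.
\end{proof}

\begin{lem}\label{L:rank}
Let $\Phi:\A\to\R$ be a bounded homomorphism of Banach algebras, and regard $\R$ as a right $\A$-module through $\Phi$. If $\R\cong\A$ as Banach modules, then $\Phi$ is bounded below.
\end{lem}

\begin{proof}
If $h:\R\to\A$ is a module isomorphism and $h(m)=1$, then $a=h(m\Phi(a))$ for all $a\in\A$.
\end{proof}

\begin{lem}\label{L:path}
Let $W_t$ be a continuous path in $\S$ which passes through $U$. Suppose that each $W_t$ is invertible in $\L$ and that each $W_t\S$ is a two-sided ideal. Then $\S=\A\oplus W_t\S$ for every $t$.
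\end{lem}

\begin{proof}
By Lemma~\ref{L:toep}, $\S/W_t\S\cong\S/U\S\cong\A$ as right $\A$-modules. By Lemma~\ref{L:rank}, the natural map $\A\to\S/W_t\S$ is bounded below. So the operators $(a,s)\mapsto a+W_ts$ from $\A\oplus\S$ to $\S$ are bounded below, and $(\ast)$ applies.
\end{proof}

\begin{lem}\label{L:c}
Suppose that $W\in\S$ is invertible in $\L$, that $W\S$ is a two-sided ideal, and that $\S=\A\oplus W\S$. Then there are $c\in\A$ and an invertible $g\in\S$ such that
\[ U-c=Wg,\qquad r(c)<1,\qquad ac=c\alpha(a)\quad\text{for all } a\in\A. \]
\end{lem}

\begin{proof}
The projection $\ep:\S\to\A$ along $W\S$ is a bounded homomorphism. Put $c=\ep(U)$; then $ac=c\alpha(a)$. Approximating $W^{-1}$ by elements $sU^{-n}$ shows that $\dist(U^n,W\S)\to0$. Hence $r(c)<1$.

Since $c^k\alpha^k(c)=c^{k+1}$, we have $(cU^{-1})^k=c^kU^{-k}$. So $W_t=U-tc$ is invertible in $\L$ for $0\le t\le1$. The set $\{s\in\S:sW_t\in W_t\S\}$ is a closed subalgebra containing $\A$ and $W_t$, and so $W_t\S$ is an ideal. Lemma~\ref{L:path} gives $\S=\A\oplus(U-c)\S$. As $(U-c)\S\subset W\S$, these two ideals are equal. Their generators are invertible in $\L$, so they differ by an invertible element of $\S$.
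\end{proof}

\section{The idempotent $e$}

By Lemma~\ref{L:cont}, an isomorphism of semicrossed products amounts to one Banach algebra with two coordinates $(U,\gamma)$ and $(V,\delta)$, say
\[ \S=\A\langle U;\alpha\rangle=\B\langle V;\beta\rangle . \]
We fix this situation for the next two sections, and put
\[ E=\gamma_0,\quad F=\delta_0,\quad \fI=U\S,\quad \fJ=V\S,\quad \L=\L_U,\quad \L'=\L_V. \]
The main objects are the power bounded elements
\[ u=F(U)\in\B \qquad\text{and}\qquad v=E(V)\in\A . \]
One should keep two extreme cases in mind. If $U=V$, then $u=0$. If $U$ and $V$ are the two variables of the bidisc algebra, then $u=U$. We will show that the spectrum of $u$ separates these two kinds of behaviour.

\begin{lem}\label{L:extend}
The action $\delta$ extends to a point-norm continuous action of $\bT$ by bounded automorphisms of $\L$.
\end{lem}

\begin{proof}
For $\mu\in\bT$, the element $W_\mu=\delta_\mu(U)$ satisfies (C1), uniformly in $\mu$. Testing on $x=sU^{-m}$ gives $\|W_\mu^nx\|\ge K^{-1}\|x\|$ for all $x\in\L$. By $(\ast)$, left multiplication by $W_\mu$ is invertible on $\L$. So $W_\mu$ is invertible in $\L$, and $\|W_\mu^{-n}\|\le K$. Therefore $sU^{-n}\mapsto\delta_\mu(s)W_\mu^{-n}$ defines a uniformly bounded family of homomorphisms, and it has the required properties.
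\end{proof}

Let $\L_j$ be the spectral subspace of degree $j$ for $\delta$, and let $F_j:\L\to\L_j$ be the Fourier projection. The argument just given also shows that left and right multiplication by $V^n$ are bounded below on $\L$, uniformly in $n$.

\begin{lem}\label{L:decay}
We have $r(E(u))<1$. Fix $\rho$ with $r(E(u))<\rho<1$. Then
\begin{equation}\label{E:dist}
\dist(xu^n,\S)=O(\rho^n)\quad\text{for each } x\in\S[U^{-1}].
\end{equation}
For $j<0$, there is a dense set of $y\in\L_j$ with $\|yu^n\|=O(\rho^n)$.
\end{lem}

\begin{proof}
The functions $h_n(\mu)=E\delta_\mu(U^n)=h_1(\mu)^n$ belong to $A(\bD,\A)$ and are bounded by $K$. Since $h_1(1)=0$, we have $\|h_n\|\le2^{-n}$ on a fixed arc of normalized length $\omega>0$. Subharmonicity of $\log\|h_n\|$ gives $\|E(u)^n\|=\|h_n(0)\|\le K2^{-n\omega}$.

The ideal $\fI/U^k\S$ is nilpotent. So $u$ has spectral radius less than $\rho$ in $\S/U^k\S$, that is, $\dist(u^n,U^k\S)=O(\rho^n)$. This gives \eqref{E:dist} for $x\in\S U^{-k}$. Finally, if $j<0$, then $F_j(\S)=0$ and $F_j(xu^n)=F_j(x)u^n$. So we may take $y=F_j(x)$.
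\end{proof}

Next we need to move powers of $u$ past the elements of $\S$. Applying $F$ to $bU^n=U^n\alpha^n(b)$ and to its mirror image, we obtain
\begin{equation}\label{E:normal}
bu^n=u^nb' \quad\text{and}\quad u^nb=b''u^n \quad\text{for } b\in\B,
\end{equation}
where $b',b''\in\B$ have norm at most $K\|b\|$, independently of $n$. Passing $V$ costs half of the exponent.

\begin{lem}\label{L:V}
There is a bounded sequence $b_n\in\B$ such that
\begin{equation}\label{E:half}
Vu^{2n}=u^nVb_n .
\end{equation}
Moreover $\L V=V\L$.
\end{lem}

\begin{proof}
Modulo $V^2\S$, write $U^n\equiv u^n+Vy$ and $\alpha^n(V)\equiv x_0+Vx_1$. Here $y,x_0,x_1\in\B$ are bounded independently of $n$. The terms of degree $0$ and $1$ in $VU^n=U^n\alpha^n(V)$ give
\[ u^nx_0=0 \qquad\text{and}\qquad Vu^n=u^nVx_1+Vyx_0 . \]
Multiply the second identity on the left by $\beta^{-1}(u^n)$. The last term becomes $Vu^nyx_0=Vy''u^nx_0=0$. So $Vu^{2n}=\beta^{-1}(u^n)u^nVx_1$, and \eqref{E:half} follows from \eqref{E:normal}.

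We claim that $\dist(su^n,U\fJ)\to0$ for every $s\in\fJ$. Since $u$ is power bounded and $U\fJ$ is a right ideal, it suffices to prove this for $s=V^jb$, with $j\ge1$ and $b\in\B$, along a subsequence. By \eqref{E:normal} and $j$ applications of \eqref{E:half},
\[ V^jb\,u^{2^jn}=u^nV^jd_n \]
for a bounded sequence $d_n\in\B$. Since $\dist(u^n,U\S)\to0$, the claim follows.

Take $s=VU=U\alpha(V)$. Then $\dist(\alpha(V)u^n,\fJ)\to0$. Since $U^n-u^n\in\fJ$, we also have $\dist(\alpha(V)U^n,\fJ)\to0$. Thus $\alpha(V)$ lies in the closed right ideal $V\L$, and so does $U^{-1}V=\alpha(V)U^{-1}$. Now $\{x\in\L:xV\in V\L\}$ is a closed subalgebra containing $\S$ and $U^{-1}$. Hence $\L V\subset V\L$. The mirror image gives the reverse inclusion.
\end{proof}

\begin{lem}\label{L:gap}
The spectrum of $u$ in $\L$ is contained in $\rho\ol\bD\cup\bT$.
\end{lem}

\begin{proof}
By the mirror symmetry, it is enough to consider $\zeta$ with $|\zeta|>\rho$ such that $u-\zeta$ is not left invertible. Let $\X=\L/\ol{\L(u-\zeta)}$, a nonzero Banach left $\L$-module, and let $\xi$ be the class of $1$. Then $u\xi=\zeta\xi$, and so
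\[ x\xi=\zeta^{-n}xu^n\xi\quad\text{for all } x\in\L . \]
By Lemma~\ref{L:decay}, it follows that $\S\xi$ is dense in $\X$, and that $\L_j\xi=0$ for $j<0$. Applying $F_{j+1}$ to the inclusion $\L_jV\subset V\L$ gives $\L_jV\subset V\L_j$. Hence $\L_jV^ib\,\xi\subset V^i\L_j\xi=0$ for $j<0$, $i\ge0$ and $b\in\B$. So $\L_j$ annihilates $\X$ for every $j<0$.

Consequently, as operators on $\X$, the functions $\mu\mapsto\delta_\mu(U^{-n})$ and $\mu\mapsto\delta_\mu(U^n)$ have no negative Fourier coefficients. Their product is $1$. Comparing constant terms gives $F_0(U^{-n})u^n=1$ on $\X$. Thus $|\zeta|^{-n}\|\xi\|\le K\|\xi\|$ for all $n$, and $|\zeta|\ge1$. Since $u$ is power bounded, $|\zeta|=1$.
\end{proof}

Say that a circle action is \emph{analytic} if its spectral subspaces of negative degree vanish. Such an action extends to $\ol\bD$ by the Poisson integral. In particular, if $\delta$ is analytic on $\L$, then $u$ is invertible in $\L$, and the powers $u^{-n}=F_0(U^{-n})$ are bounded.

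\begin{thm}\label{T:e}
There is a central idempotent $e$ of $\S$, lying in $\A\cap\B$, such that:
\begin{enumerate}
\item $r(eu)<1$ and $r(ev)<1$;
\item $\delta$ is analytic on $e^\perp\L$, and $\gamma$ is analytic on $e^\perp\L'$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $e\in\L$ be the Riesz idempotent of $u$ for the part of its spectrum in $\rho\ol\bD$. Then $\|eu^n\|$ decays geometrically. The inverse of $ue^\perp$ in $e^\perp\L e^\perp$ has spectral radius at most $1$. Therefore:
\begin{equation}\label{E:kill}
\text{if } \|xe^\perp u^{n}\| \text{ decays geometrically along the even integers, then } xe^\perp=0 .
\end{equation}
By \eqref{E:normal} and \eqref{E:half},
\[ ebe^\perp u^n=eu^nb'e^\perp \qquad\text{and}\qquad eVe^\perp u^{2n}=eu^nVb_ne^\perp . \]
So $ebe^\perp=0$ for $b\in\B$, and $eVe^\perp=0$. The mirror image gives $e^\perp be=0$ and $e^\perp Ve=0$. Thus $e$ commutes with $\S$, and so it is central in $\L$. Hence $e\in\A$. Being a central idempotent of $\S$, it also lies in $\B$. Lemma~\ref{L:decay} and \eqref{E:kill} show that $\L_je^\perp=0$ for $j<0$.

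Exchanging the two coordinates, we obtain a central idempotent $e'$ such that $r(e'v)<1$ and $\gamma$ is analytic on $(e')^\perp\L'$. It remains to prove that $e=e'$. By symmetry it suffices to show that $e^\perp e'=0$.

Suppose not, and cut down by $e^\perp e'$. Then $\S\neq\{0\}$, $\delta$ is analytic on $\L$, and $r(v)<1$. The last condition gives $\dist(V^n,U\S)\to0$, so $\dist(U^{-1}V^n,\S)\to0$. Apply $F_n$. Since $F_0(U^{-1})=u^{-1}$, we find that $\dist(u^{-1}V^n,\B V^n)\to0$. Right multiplication by $V^n$ is uniformly bounded below, and hence $u^{-1}\in\B$. So $u$ is invertible in $\S$, with bounded negative powers. The same is then true of $E(u)$ in $\A$. This contradicts $r(E(u))<1$.
\end{proof}

\section{The main result}

After cutting down, there are two cases to consider, $e=1$ and $e=0$.

\begin{lem}\label{L:one}
Suppose that $e=1$. Then $V$ is invertible in $\L$, $U$ is invertible in $\L'$, and $\theta=F|_\A$ is an isomorphism of $\A$ onto $\B$. There are $c\in\A$ as in Lemma~\ref{L:c} and an invertible $g\in\S$ with $U-c=Vg$. The systems $(\A,\alpha)$ and $(\B,\beta)$ are outer conjugate via $\theta$.
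\end{lem}

\begin{proof}
Since $r(u)<1$, we have $\dist(U^n,V\S)\to0$, and so $V\L=\L$. As left multiplication by $V^n$ is uniformly bounded below, $V$ is invertible in $\L$ and $\|V^{-n}\|\le K$. Likewise $U$ is invertible in $\L'$.

For $0\le\mu\le1$, consider the endomorphism $\Phi_\mu=E\delta_\mu|_\A$ of $\A$. If $a\sim\sum V^kb_k$, then $\Phi_\mu(a)=\sum\mu^kv^kE(b_k)$. Since $r(v)<1$, the path $\Phi_\mu$ is norm continuous. It joins $\Phi_0=EF|_\A$ to $\Phi_1=\id$. We will prove that each $\Phi_\mu$ is bounded below, by realizing the corresponding modules as the cokernels of a path of matrices.

\smallskip
\emph{Step 1. A dual basis.} Make $\A$ a right $\B$-module through $E$. Apply Lemma~\ref{L:toep} to the coordinate $V$ and the element $U$. It gives a bounded $\B$-linear left inverse $Q$ for left multiplication by $U$ on $\S$. Then $\iota(a)=a-UQ(a)$ is a bounded $\B$-linear right inverse of $E:\S\to\A$.

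Let $P_n$ be the Fourier projection of $\S$ onto $\sum_{k<n}V^k\B$. Then $s-P_ns=V^ns'$ with $\|s'\|\le Kn\|s\|$. So $\|E-EP_n\|\le Kn\|v^n\|\to0$. Fix $n$ so that $EP_n\iota$ is invertible, and let $m$ be the row $(m_1,\dots,m_n)=(1,v,\dots,v^{n-1})$. The coefficients of $P_n\iota(EP_n\iota)^{-1}$ define a bounded $\B$-linear map $\phi:\A\to\B^n$ such that
\[ a=m\,E(\phi(a))\quad\text{for all } a\in\A . \]
Let $q,X\in M_n(\B)$ have columns $\phi(m_j)$ and $\phi(m_jv)$ respectively. Using $E(b)v=vE(\beta(b))$, we get
\[ \phi(a)=q\phi(a)\qquad\text{and}\qquad \phi(av)=X\beta(\phi(a)). \]
Thus $q$ is an idempotent, $\phi(\A)=q\B^n$, and $X=qX=X\beta(q)$. Also $mE(q)=m$ and $mE(X)=mv$.

\smallskip
\emph{Step 2. A path of matrices.} Define
\[ T_\mu=qV-\mu X\in qM_n(\S)\beta(q),\qquad Y=XV^{-1}\in M_n(\L). \]
We have $Y^k=X\beta(X)\cdots\beta^{k-1}(X)V^{-k}$, and the matrix preceding $V^{-k}$ has columns $\phi(m_jv^k)$. Hence $r(Y)<1$. Since $Yq=Y$, we have $T_\mu=(1-\mu Y)qV$, and so
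\[ V^{-1}(1-\mu Y)^{-1}T_\mu=\beta(q). \]
By Lemma~\ref{L:toep}, the maps $T_\mu:\beta(q)\S^n\to q\S^n$ have closed range, and their cokernels are isomorphic as right $\A$-modules.

\smallskip
\emph{Step 3. The cokernels.} Define $\pi_\mu:q\S^n\to\A$ by $\pi_\mu(s)=m\,E\delta_\mu(s)$. Then $\pi_\mu\phi=\id$, and $\pi_\mu(sa)=\pi_\mu(s)\Phi_\mu(a)$ for $a\in\A$. It annihilates the range of $T_\mu$, because $m\,E\delta_\mu(T_\mu)=\mu mv-\mu mv=0$. For $b\in\B^n$,
\[ qV^{k+1}b=T_\mu\big(\beta(q)V^kb\big)+\mu\,qV^k\beta^k(X)b . \]
By induction on $k$, the sum of $q\B^n$ and the range of $T_\mu$ is dense in $q\S^n$. So $s-\phi\pi_\mu(s)$ lies in that range for a dense set of $s$, and hence for all $s$. Therefore the cokernel of $T_\mu$ is $\A$, with the right action given by $\Phi_\mu$.

\smallskip
For $\mu=1$ this is the free module $\A$. By Step 2 and Lemma~\ref{L:rank}, every $\Phi_\mu$ is bounded below. By $(\ast)$, $EF|_\A$ is invertible. By symmetry so is $FE|_\B$. Hence $\theta$ is bijective, which means that $\S=\A\oplus V\S$.

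Lemma~\ref{L:c} now gives $U-c=Vg$. The relation $a(U-c)=(U-c)\alpha(a)$ becomes $\beta(a)g=g\alpha(a)$. Since $F$ commutes with $\beta$, we conclude that $\beta(\theta(a))F(g)=F(g)\theta(\alpha(a))$.
\end{proof}

\begin{lem}\label{L:zero}
Suppose that $e=0$. Then $u\S=\S u$ and $v\S=\S v$, and the natural maps $\A\to\S/u\S$ and $\B\to\S/v\S$ are isomorphisms. They implement outer conjugacies of $(\A,\alpha)$ and $(\B,\beta)$ with the members of a transposed pair over $\C=\S/(\fI+\fJ)$.
\end{lem}

\begin{proof}
Since $\delta$ is analytic on $\L$, the elements $W_\mu=\delta_\mu(U)$ are invertible in $\L$ for all $\mu\in\ol\bD$. For $s\in\S$, the functions $W_\mu^{-1}sW_\mu$ and $W_\mu sW_\mu^{-1}$ belong to $A(\bD,\L)$. They take values in $\S$ on $\bT$, and hence on $\ol\bD$. So $W_\mu\S=\S W_\mu$. Lemmas~\ref{L:path} and~\ref{L:c}, applied to the path from $W_0=u$ to $W_1=U$, give
\[ \S=\A\oplus u\S \qquad\text{and}\qquad U-c=ug . \]
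Let $\R=\S/u\S$, and let $\alpha'$ be the automorphism of $\R$ induced by $s\mapsto u^{-1}su$. For $a\in\A$ we have $(u^{-1}au)g=g\alpha(a)$. So $(\A,\alpha)$ is outer conjugate to $(\R,\alpha')$. In the same way, $(\B,\beta)$ is outer conjugate to $(\R',\beta')$, where $\R'=\S/v\S$ and $\beta'$ is induced by $s\mapsto v^{-1}sv$.

Both $U\alpha(V)=VU$ and $\alpha^{-1}(V)U=UV$ lie in $\fJ$. Apply $F$ and cancel $u$; this shows that $\alpha(\fJ)=\fJ$. Hence $VU=UVy$ for an invertible $y\in\S$. The terms of degree one, for $\delta$ and for $\gamma$, give
\begin{equation}\label{E:w}
Vu=uVF(y)\qquad\text{and}\qquad vU=UvE(y).
\end{equation}
Similarly $\beta(\fI)=\fI$. So $\alpha$ and $\beta$ induce automorphisms $\tau$ and $\sigma$ of
\[ \C=\S/(\fI+\fJ)\cong\B/u\B\cong\A/v\A . \]
Let $w$ be the image of $y$ in $\C$.

The action $\delta$ descends to $\R$, and its fixed point algebra there is $\B/u\B\cong\C$. For $b\in\B$ we have $u^{-1}bu=F(\alpha(b))$, so $\alpha'|_\C=\tau$. By \eqref{E:w}, $\alpha'(V)=Vw$. Symmetrically, $\gamma$ descends to $\R'$ with fixed point algebra $\C$, and $\beta'|_\C=\sigma$ and $\beta'(U)=Uw^{-1}$.

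It remains to check that $(V,\delta)$ is a coordinate on $\R$; the argument for $\R'$ is the same. Only the lower bounds in (C1) need proof. By Lemma~\ref{L:V} with the coordinates exchanged, $U\L'$ is a closed two-sided ideal of $\L'$. In the quotient $V$ equals $v$, so $\gamma$ acts trivially there. Thus an element of $\L'$ of $\gamma$-degree $k\ge1$ is $U$ times an element of degree $k-1$. Since $\gamma$ is analytic on $\L'$, each $x\in\L'$ has a Fourier series $\sum_{k\ge0}U^kx_k$, with $x_k$ fixed by $\gamma$ and $\|x_k\|\le K\|x\|$.

As $r(c)<1$, the formula $\ep(x)=\sum_kc^kx_k$ defines a bounded linear map on $\L'$. On $\S$ it is the projection onto $\A$ along $u\S$. Because $c^k\alpha^k(c)=c^{k+1}$, it vanishes on $(U-c)\L'=u\L'$. By \eqref{E:w}, $u\L'$ is invariant under multiplication by $V^{-1}$ on either side. So for $s\in\S$,
\begin{align*}
\dist(s,u\S)&\le\|\ep(s)\|\le K\dist(s,u\L')\\
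&\le K\dist(V^ns,u\L')\le K\dist(V^ns,u\S).
\end{align*}
The same estimate holds with $sV^n$ in place of $V^ns$.
\end{proof}

Combining Lemma~\ref{L:cont}, Theorem~\ref{T:e} and the last two lemmas, we obtain the main theorem. It applies in particular to $\A\times_\alpha\bZ^+$ and $\B\times_\beta\bZ^+$ for arbitrary unital operator algebras.

\begin{thm}\label{T:main}
Suppose that two semicrossed products $\A\langle U;\alpha\rangle$ and $\B\langle V;\beta\rangle$ of unital Banach algebras are isomorphic as algebras. Then there are central idempotents $e\in\A$ and $f\in\B$, fixed by $\alpha$ and $\beta$ respectively, such that:
\begin{enumerate}
\item $(e\A,\alpha)$ and $(f\B,\beta)$ are outer conjugate;
\item $(e^\perp\A,\alpha)$ and $(f^\perp\B,\beta)$ are outer conjugate to the two members of a transposed pair.
\end{enumerate}
In particular, if no nonzero direct summand of $\A$ has a coordinate, then $(\A,\alpha)$ and $(\B,\beta)$ are outer conjugate.
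\end{thm}

When the dynamics is trivial, a transposition does not change the coefficient algebra.

\begin{cor}\label{C:cancel}
Let $\A$ and $\B$ be unital Banach algebras. If $A(\bD,\A)$ and $A(\bD,\B)$ are isomorphic as algebras, then $\A$ and $\B$ are isomorphic as Banach algebras.
\end{cor}

\begin{proof}
By Lemma~\ref{L:one} we may assume that $e=0$. The isomorphism of $\B$ onto $\R'=\C\oplus U\R'$ in Lemma~\ref{L:zero} carries $u\B$, the kernel of the natural map $\B\to\C$, onto $U\R'$. So $u\B$ is complemented in $\B$ by a closed subalgebra isomorphic to $\C$. Now $\S=A(\bD,\B)$, and $u$ is a constant function which is bounded below as a multiplier. Hence $u\S=A(\bD,u\B)$, and $\A\cong\S/u\S\cong A(\bD,\C)$. By symmetry, $\B\cong A(\bD,\C)$ as well.
\end{proof}

\section{Completely isometric isomorphisms}

The relations in Theorem~\ref{T:main} do not determine the norm on a semicrossed product, and we do not assert a converse in that generality. For operator algebras and completely isometric maps, the converse does hold.

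\begin{thm}\label{T:isom}
Let $\alpha$ and $\beta$ be completely isometric automorphisms of unital operator algebras $\A$ and $\B$. Then $\A\times_\alpha\bZ^+$ and $\B\times_\beta\bZ^+$ are completely isometrically isomorphic if and only if there are central projections $e\in\A$ and $f\in\B$, fixed by $\alpha$ and $\beta$ respectively, such that:
\begin{enumerate}
\item $(e\A,\alpha)$ and $(f\B,\beta)$ are completely isometrically outer conjugate;
\item $(e^\perp\A,\alpha)$ and $(f^\perp\B,\beta)$ are completely isometrically transposed.
\end{enumerate}
\end{thm}

\begin{proof}
Semicrossed products respect direct sums, so for sufficiency we treat (1) and (2) separately. In case (1), $\theta$ extends to the C*-envelopes, and $U\mapsto Vg$ gives the required isomorphism. In case (2), let $\D=\cenv(\C)$. Both $\cenv(\A)\rtimes_\alpha\bZ$ and $\cenv(\B)\rtimes_\beta\bZ$ are the universal C*-algebra generated by $\D$ and unitaries $U,V$ with
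\[ dU=U\tau(d),\qquad dV=V\sigma(d),\qquad VU=UVw \qquad(d\in\D). \]
Both semicrossed products are the closed subalgebra generated by $\C$, $U$ and $V$.

For necessity, identify the two semicrossed products with one algebra $\S$. Then $U$ and $V$ are unitaries in $\cenv(\S)$, and $\gamma,\delta$ act there by $*$-automorphisms. Fourier series show that
\[ \Delta:=\S\cap\S^*=\A\cap\A^*=\B\cap\B^*, \]
and that the C*-algebra $\L\cap\L^*$ consists of the elements of $\L$ whose coefficients lie in $\Delta$. The unitaries $\delta_\mu(U)$ are invertible in $\L$, so they lie in $\L\cap\L^*$. Hence so do $u$ and its Riesz idempotent $e$. A central idempotent in a C*-algebra is a projection. So we may again assume that $e=1$ or $e=0$.

\smallskip
\emph{The case $e=1$.} Write $U-c=Vg$ as in Lemma~\ref{L:one}. The unitary $U$ is invertible in $\L'$, so its $V$-coefficient $u$ lies in $\Delta$. Since $F(c)=u=F(u)$ and $F$ is injective on $\A$, we have $c=u\in\Delta$. We now remove $c$ by a M\"obius transformation, in the spirit of \cite{KR}.

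The element $t=cU^*$ commutes with $\A$, so both $t$ and $t^*$ commute with $\Delta$. Hence $tt^*=cc^*$ and $t^*t=\alpha^{-1}(c^*c)$ are central in $\Delta$. Any $x$ which commutes with $x^*x$ and $xx^*$ is normal, because $(x^*x)^2=(x^*x)(xx^*)=(xx^*)^2$. So $t$ and $c$ are normal. Therefore
\[ \alpha(cc^*)=c^*c=cc^* \qquad\text{and}\qquad c\alpha(c^*)=c^*c . \]
It follows that $(\alpha(c)-c)(\alpha(c)-c)^*=0$, and so $t$ commutes with $U$. By Fuglede's theorem, $t$ is central in $\cenv(\S)$. Also $\|t\|=r(c)<1$ and $t^*=Uc^*\in\S$. Thus
\[ U'=U(1-t)(1-t^*)^{-1}=(U-c)(1-t^*)^{-1} \]
is a unitary in $\S$ which implements $\alpha$ on $\cenv(\A)$.

So there is a $*$-endomorphism $M_c$ of $\cenv(\S)$ which fixes $\A$ and sends $U$ to $U'$. It maps $\S$ into $\S$. One computes that
\[ M_c(U+c)=U(1-c^*c)(1-t^*)^{-1},\qquad M_c(1+t^*)=(1-c^*c)(1-t^*)^{-1}. \]
Hence $M_cM_{-c}=\id$, and likewise $M_{-c}M_c=\id$. Now $EM_{-c}$ is a completely contractive projection of $\S$ onto $\A$ with kernel $U'\S=V\S$. Its restriction to $\B$ is the inverse of $\theta=F|_\A$. So $\theta$ is completely isometric.

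Finally, $U'=Vg'$, where $g'$ is unitary and invertible in $\S$. Hence $g'\in\Delta$, and $\beta(\theta(a))g'=g'\theta(\alpha(a))$ as in Lemma~\ref{L:one}.

\smallskip
\emph{The case $e=0$.} Neither $U$ nor $U^*$ has $\delta$-Fourier coefficients of negative degree. So $U$ is fixed by $\delta$. Likewise $V$ is fixed by $\gamma$. We show that the two actions commute, using the iteration argument from Cartan's uniqueness theorem.

The isometric automorphism $\chi=\gamma_\lambda\delta_\mu\gamma_\lambda^{-1}\delta_\mu^{-1}$ fixes $U$ and induces the identity on $\S/\fI$. Suppose that $\chi(s)-s\in U^k\S$, where $k\ge1$. Then
\[ \chi^n(s)\equiv s+n(\chi(s)-s) \pmod{U^{k+1}\S}. \]
Since the left side is bounded, $\chi(s)-s\in U^{k+1}\S$. By induction, $\chi=\id$.

Put $\C=\A\cap\B$. Then $\A$ is invariant under $\delta$, with spectral subspaces $V^n\C$. The automorphisms $\alpha$ and $\beta$ commute with both actions, so they restrict to automorphisms $\tau$ and $\sigma$ of $\C$. By gauge invariant uniqueness, $\ca(\A)=\ca(\C)\rtimes_\sigma\bZ$. Hence $\A=\C\times_\sigma\bZ^+$, and similarly $\B=\C\times_\tau\bZ^+$. The element $w=V^*U^*VU$ is unitary, is invertible in $\S$ by the proof of Lemma~\ref{L:zero}, and is fixed by both actions. So $w\in\C\cap\C^*$, and we have $\alpha(V)=Vw$ and $\beta(U)=Uw^*$.
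\end{proof}

A nonzero C*-algebra has no coordinate, since an element which is bounded below on both sides is invertible. So when $\A$ is a C*-algebra, alternative (2) is absent, and the invariant reduces to the one found in \cite{DKak}.

\section{Semicrossed products of function algebras and of $\fA_n$}

For uniform algebras the two classifications agree. The next result covers, for instance, all automorphisms of $H^\infty(\Omega)$ for every bounded domain $\Omega\subset\bC^n$. It shows that the exceptional rotations of \cite{DKconj}, with parameters allowed, are the only exception.

\begin{cor}\label{C:unif}
Let $\alpha$ and $\beta$ be automorphisms of uniform algebras $\A$ and $\B$. The following are equivalent.
\begin{enumerate}
\item $\A\times_\alpha\bZ^+$ and $\B\times_\beta\bZ^+$ are isomorphic as algebras.
\item They are completely isometrically isomorphic.
\item There are invariant decompositions $\A\cong\A_1\oplus A(\bD,\C)$ and $\B\cong\B_1\oplus A(\bD,\C)$, with $\C$ a uniform algebra, such that $(\A_1,\alpha)$ and $(\B_1,\beta)$ are conjugate, while on the second summands
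\[ (\alpha h)(z)=h(wz)\qquad\text{and}\qquad(\beta h)(z)=h(\ol wz) \]
for a unimodular function $w$ with $w,\ol w\in\C$.
\end{enumerate}
\end{cor}

\begin{proof}
Isomorphisms of uniform algebras are completely isometric, and their idempotents are projections. Theorem~\ref{T:isom} shows that (3) implies (2), and (2) clearly implies (1).

Assume (1) and apply Theorem~\ref{T:main}. For commutative algebras, outer conjugacy is conjugacy. So we may suppose that the two systems form a transposed pair, and then $\sigma=\tau=\id$. The coordinate $V$ of $\A$ is power bounded, so $|V|\le1$. If $|V|<1$ somewhere on the Shilov boundary, then functions peaking near that point would violate the lower bound in (C1). Hence $V$ is unitary in $\cenv(\A)$.

The gauge action is completely isometric, and so $\A=\C\times_{\id}\bZ^+=A(\bD,\C)$. The same holds for $\B$. The two copies of $\C$ are isomorphic uniform algebras, hence isometric. Finally, $w=V^{-1}\alpha(V)$ is unimodular and invertible in $\C$. This is (3).
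\end{proof}

We close with the non-commutative disc algebra $\fA_n$, generated by the left creation operators $L_1,\dots,L_n$. Its character space is $\ol{\bB}_n$, and its isometric automorphisms correspond bijectively to the biholomorphisms of $\bB_n$; see \cite{DKball}. The theorem of \cite{DKball} compares two automorphisms of $\fA_n$. We can now allow the second system to be arbitrary.

\begin{cor}
Let $\phi$ be an isometric automorphism of $\fA_n$, $n\ge2$. If $\fA_n\times_\phi\bZ^+$ is isomorphic as an algebra to a semicrossed product of any system $(\B,\beta)$, then $(\B,\beta)$ is outer conjugate to $(\fA_n,\phi)$. In particular, if $\B=\fA_n$ and $\beta$ is isometric, then $\phi$ and $\beta$ are conjugate via an isometric automorphism.
\end{cor}

\begin{proof}
The algebra $\fA_n$ has no zero divisors, and so has no proper direct summands. By Theorem~\ref{T:main}, it suffices to show that it has no coordinate.

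Suppose that $(V,\delta)$ is one, and let $\chi$ be the character at the origin. The map $\mu\mapsto\chi\delta_\mu$ from $\ol\bD$ to $\ol{\bB}_n$ is continuous, is analytic on $\bD$, and vanishes at $\mu=1$. By the maximum principle, $\chi\delta_0$ lies in the open ball. This character annihilates $V$. So after applying an automorphism, we may assume that the lowest order homogeneous term $p$ of $V$ has positive degree.

Since $L_iV\in V\fA_n$, comparing lowest order terms gives $L_ip=p\,\ell_i$ for a linear form $\ell_i$. Thus every word occurring in $p$ begins with the letter $i$. This cannot hold for both $i=1$ and $i=2$.

For the last statement, observe that inner automorphisms act trivially on characters. So an outer conjugacy induces a biholomorphism of $\bB_n$ which conjugates the actions of $\phi$ and $\beta$. The corresponding isometric automorphism of $\fA_n$ conjugates $\phi$ and $\beta$.
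\end{proof}

\end{document}
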